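\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\wT}{\widetilde{T}}
\newcommand{\git}{/\!\!/}
\newcommand{\ve}{\varepsilon}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}

\title[Cohomology of the log canonical models in genus four]{Cohomology of the log canonical models of the moduli space of genus four curves}
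\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the intersection cohomology and the ordinary rational cohomology, with its mixed Hodge structure, of every model $\Mb_4(\alpha)$ in the Hassett--Keel program for genus four, critical values included. For the last non-trivial model we recover Fortuna's intersection Betti numbers and also obtain the cohomology ring. Odd cohomology occurs exactly when $8/17<\alpha\le 5/9$. The proof follows the cohomology of $\Mb_4$ across all the walls, using local GIT descriptions.
\end{abstract}
\maketitle

\section{Introduction}

The Hassett--Keel program studies the log canonical models
\[ \Mb_g(\alpha):=\mathrm{Proj}\bigoplus_{n\ge0}H^0\big(\overline{\mathcal M}_g,\lfloor n(K+\alpha\delta)\rfloor\big),\qquad \alpha\in[0,1]\cap\QQ . \]
In genus four these spaces lead from the Deligne--Mumford compactification $\Mb_4$ to the GIT quotient
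\[ M:=\PP H^0(\PP^1\times\PP^1,\cO(3,3))\git\Aut(\PP^1\times\PP^1), \]
and they collapse to a point at $\alpha=8/17$. The first steps were constructed in \cite{HH09,HH13,HL14,AFSW} and the last ones in \cite{Fed12,CMJL12,CMJL14}. Ascher, DeVleming, Liu and Wang \cite{ADLW} recently completed the program. There are fourteen non-trivial models, and the aim of this paper is to compute the cohomology of all of them.

The two ends have been studied before. Bergstr\"om and Tommasi \cite{BT07} found the cohomology of $\Mb_4$. Fortuna \cite[Theorem 1.1]{For} used the method of \cite{Kir85,Kir86} to find the intersection Betti numbers of $M$ and the Betti numbers of its Kirwan blow-up. He also obtained the ordinary Betti numbers of $M$ in degrees at least $12$, and proposed to relate the two ends by wall-crossing. For related work on compactifications in genus three, see Ascher and Lee \cite{AL}.

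We carry out this wall-crossing. As in the work of Thaddeus \cite{Tha94}, we compare the exceptional loci on the two sides of each wall. Most of the models are not orbifolds, so this gives only their Hodge--Deligne polynomials. To pass to intersection cohomology we describe the intersection complex as a truncation of equivariant cohomology, an idea due to Kiem \cite{Kie04}. To pass to ordinary cohomology we determine the ranks of several restriction maps.

Our results are the following.

\begin{theorem}\label{thm:IH}
For every $\alpha\in(8/17,1]\cap\QQ$, the intersection cohomology of $\Mb_4(\alpha)$ is of Tate type and vanishes in odd degrees. If $\alpha$ is not a critical value, the same holds for the cohomology of the Kirwan blow-up $\widetilde M_4(\alpha)$. The dimensions in degrees $k$ and $18-k$ are:
\begin{center}
\begin{tabular}{c|ccccc|ccccc}
&\multicolumn{5}{c|}{$\dim IH^k(\Mb_4(\alpha))$}&\multicolumn{5}{c}{$\dim H^k(\widetilde M_4(\alpha))$}\\
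$\alpha\ \backslash\ k$&0&2&4&6&8&0&2&4&6&8\\ \hline
$(9/11,1]$&1&4&13&32&50&1&4&13&32&50\\
$(7/10,9/11]$&1&3&8&17&24&1&3&8&17&24\\
$(2/3,7/10]$&1&3&7&13&17&1&3&7&13&17\\
$(19/29,2/3]$&1&3&6&10&14&1&4&7&12&16\\
$(5/9,19/29]$&1&2&5&8&12&1&4&7&12&16\\
$(23/44,5/9]$&1&2&4&6&8&1&4&7&12&15\\
$(1/2,23/44]$&1&2&4&5&7&1&4&7&11&14\\
$(29/60,1/2]$&1&2&3&4&5&1&4&7&11&14\\
$(8/17,29/60]$&1&1&2&2&3&1&4&7&11&14
\end{tabular}
\end{center}
\end{theorem}

The first row is the result of \cite{BT07}, and it is our starting point. The last row is Fortuna's theorem. We do not use that theorem, so it checks the whole computation.

\begin{theorem}\label{thm:H}
For every $\alpha\in(8/17,1]\cap\QQ$, the groups $H^{2k}(\Mb_4(\alpha))$ and $H^{2k+1}(\Mb_4(\alpha))$ are sums of copies of $\QQ(-k)$. The Betti numbers are as follows, and those not listed vanish.
\begin{center}
\begin{tabular}{c|cccccccccc|cc}
$\alpha$&$b_0$&$b_2$&$b_4$&$b_6$&$b_8$&$b_{10}$&$b_{12}$&$b_{14}$&$b_{16}$&$b_{18}$&$b_3$&$b_5$\\ \hline
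$(9/11,1]$&1&4&13&32&50&50&32&13&4&1&0&0\\
$(7/10,9/11]$&1&3&8&17&24&24&17&8&3&1&0&0\\
$7/10$&1&2&3&8&12&14&12&7&3&1&0&0\\
$(2/3,7/10)$&1&3&7&13&17&17&13&7&3&1&0&0\\
$2/3$&1&2&4&9&12&13&10&6&3&1&0&0\\
$(19/29,2/3)$&1&3&5&10&13&14&10&6&3&1&0&0\\
$(5/9,19/29]$&1&2&3&8&10&12&8&5&2&1&0&0\\
$5/9$&1&1&1&3&5&8&6&4&2&1&1&2\\
$(23/44,5/9)$&1&2&3&5&6&8&6&4&2&1&0&1\\
$23/44$&1&1&2&4&5&7&5&4&2&1&0&1\\
$(1/2,23/44)$&1&2&3&4&5&7&5&4&2&1&0&1\\
$1/2$&1&1&2&2&3&5&4&3&2&1&0&1\\
$(29/60,1/2)$&1&2&2&2&3&5&4&3&2&1&0&1\\
$(8/17,29/60]$&1&1&1&1&1&3&2&2&1&1&0&1
\end{tabular}
\end{center}
In particular, the cohomology is pure if and only if $\alpha>5/9$.
\end{theorem}

\begin{cor}\label{cor:ring}
The ring $H^*(M)$ is generated by classes $h,\tau,x,y$ of degrees $2,5,10,10$. Its ideal of relations is generated by $h^{10}$, $h\tau$, $h^3x$, $hy$ and all quadratic monomials in $\tau,x,y$.
\end{cor}

We do not determine the ring structure of the other models, nor the Kirwan blow-ups of the stacks at the critical values.

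Section \ref{sec:back} collects what we need about the program. In Section \ref{sec:walls} we describe the exceptional loci at each wall and compute all Hodge--Deligne polynomials. Theorem \ref{thm:IH} is proved in Section \ref{sec:IH}. Section \ref{sec:H} contains the proofs of Theorem \ref{thm:H} and Corollary \ref{cor:ring}; the value $\alpha=7/10$ needs the most work there.

\subsection*{Notation and conventions}
Varieties are complex and cohomology has rational coefficients. An \emph{orbifold} is a variety with finite quotient singularities. The identity component of a group $G$ is $G^0$. The intersection complex $IC_X$ is normalised to be $\QQ$, in degree $0$, on the smooth locus. Our exact sequences respect mixed Hodge structures by \cite{Sai90}.

We write $e(X)$ for the Hodge--Deligne polynomial of $H^*_c(X)$, and $q$ for the class of $\QQ(-1)$. For projective $X$, the corresponding polynomial of $IH^*(X)$ is $IP(X)$; by purity it determines the Hodge numbers of $IH^*(X)$. We abbreviate $\sum a_kq^k$ to $(a_0,a_1,\dots)$ and put
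\[ [n]:=1+q+\dots+q^{n-1},\qquad \sigma_n:=e(\Sym^2\PP^{n-1})=[n][n+1]/[2]. \]
Finally, $W_d$ is the space of binary forms of degree $d$, and $W_d(a)$ is the same space with $\CC^*$ acting by weight $a$.

\section{Background on the Hassett--Keel program in genus four}\label{sec:back}

Put $\alpha_0=1$. The critical values are
\[ (\alpha_1,\dots,\alpha_9)=\Big(\frac9{11},\frac7{10},\frac23,\frac{19}{29},\frac59,\frac{23}{44},\frac12,\frac{29}{60},\frac8{17}\Big). \]

\begin{theorem}[{\cite[Theorems 1.1, 1.2]{ADLW}, \cite{AFSW,CMJL14}}]
For $0\le i\le8$, the model $X_i:=\Mb_4(\alpha)$ is independent of $\alpha\in(\alpha_{i+1},\alpha_i)$. The $X_i$, and the $Y_i:=\Mb_4(\alpha_i)$ for $1\le i\le 8$, are good moduli spaces of smooth open substacks $\cX_i$, $\cY_i$ of the stack of curves. In each case $K+\alpha\delta$ descends to an ample class. There are open immersions $\cX_{i-1}\subset\cY_i\supset\cX_i$, inducing birational morphisms
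\[ X_{i-1}\xrightarrow{\ f_i^+\ }Y_i\xleftarrow{\ f_i^-\ }X_i . \]
The maps $f_1^-,f_4^-,f_8^-$ are isomorphisms, $X_0=\Mb_4$ and $X_8=M$.
\end{theorem}

The Deligne--Mumford stack $\cX_1$ parametrises pseudostable curves: cusps are allowed and elliptic tails are excluded. In $\cX_2$ tacnodes replace elliptic bridges. In $\cX_3$, $A_4$ singularities replace genus two tails attached at a Weierstrass point. See \cite[\S2]{AFSW} for the full definitions and their pointed versions. The \emph{atom} at $7/10$ consists of two lines meeting in a tacnode, with an attaching point on each. The atom at $2/3$ is the curve $w^2=x^5$, with attaching point at infinity.

\begin{theorem}\label{thm:closed}\leavevmode
\begin{enumerate}[(i)]
\item \cite[\S2]{AFSW} For $i=2,3$, the stacks $\cX_{i-1}$ and $\cX_i$ differ exactly over the closed points of $\cY_i$ that contain a nodally attached atom. These are the unions of $r\ge1$ atoms and a possibly empty core. The core is closed for $\alpha_i+\epsilon$ and contains no elliptic bridge, respectively no Weierstrass tail.
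\item \cite[Theorem 1.1, \S1.1]{ADLW} The map $f_4^+$ contracts the divisor $\Delta_2$ to the point $a_5$ given by $C_{2A_5}=V(x_0x_3-x_1x_2,\,x_0x_2^2+x_1^2x_3)$. Elsewhere $\cX_3$ and $\cX_4$ agree.
\item \cite[Remark 3.3]{CMJL14}, \cite[\S1.3]{ADLW} The closed points of $\cY_5$ with infinite stabiliser are $C_{2A_5}$, the curve $C_D=V(x_0x_3,\,x_1^3+x_2^3)$, the curves
\[ C_{A,B}=V(x_2^2-x_1x_3,\ Ax_1^3+Bx_0x_1x_2+x_0^2x_3),\qquad 4A\ne B^2, \]
and the hyperelliptic ribbon $V(w^2)\subset\PP(1,1,5)$. The last two types form a curve $\Gamma$, parametrised bijectively by $4A/B^2\in\PP^1$, with the ribbon at $1$.
\item \cite{CMJL14} Let $\PP E\to\PP^9$ be the projective bundle of cubics modulo a quadric in $\PP^3$. Let $\eta$ be the hyperplane class of $\PP^9$ and $h$ the relative hyperplane class, so that $\delta=33\eta+34h$. For $8/17<\alpha<5/9$, the stack is the quotient by $\PGL_4$ of the semistable locus for $\eta+th$, where $t=(34\alpha-16)/(33\alpha-14)$. Its points are complete intersections on quadrics of rank at least three.
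\end{enumerate}
\end{theorem}

Extending the terminology of \cite{For}, a \emph{D-curve} is a curve of the form
\[ V\big(x_0x_3+g_2(x_1,x_2),\ g_3(x_1,x_2)\big). \]
It is preserved by the torus with weights $(1,0,0,-1)$ and by the involution $x_0\leftrightarrow x_3$, which inverts this torus.

\section{Wall-crossing and Hodge--Deligne polynomials}\label{sec:walls}

For $i\ge2$, let $Z_i\subset Y_i$ be the locus over which $\cX_{i-1}$ and $\cX_i$ differ, and let $F_i^\pm:=(f_i^\pm)^{-1}(Z_i)$. Then
\begin{equation}\label{eq:cut}
e(X_{i-1})-e(F_i^+)=e(Y_i)-e(Z_i)=e(X_i)-e(F_i^-).
\end{equation}
Let $\Sigma_i\subset X_i$ be the set of closed points of $\cX_i$ with infinite stabiliser. In this section we prove two propositions.

\begin{prop}\label{prop:e}
We have $e(X_1)=(1,3,8,17,24,24,17,8,3,1)$. With $z=(-1,1,3,5,3,1)$, the later walls give:
\begin{center}\small
\begin{tabular}{c|c|c|c|c}
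$i$&$e(F_i^+)$&$e(Z_i)$&$e(F_i^-)$&$e(X_i)$\\ \hline
2&$z[3]+[2]\sigma_3+\sigma_4$&$z+[2]+1$&$z[2]+[2][3]+[4]$&$(1,3,7,13,17,17,13,7,3,1)$\\
3&$q[4]^2+\sigma_4$&$[5]$&$[5][2]$&$(1,3,5,10,13,14,10,6,3,1)$\\
4&$\sigma_5$&$1$&$1$&$(1,2,3,8,10,12,8,5,2,1)$\\
5&$\sigma_4+q[5]+1+q\sigma_4$&$1+[2]$&$[3]+[2][4]$&$(1,2,2,5,6,8,6,4,2,1)$\\
6&$[7]$&$1$&$[3]$&$(1,2,2,4,5,7,5,4,2,1)$\\
7&$1+q\sigma_4$&$1$&$[2]$&$(1,2,1,2,3,5,4,3,2,1)$\\
8&$[2]+q^2\sigma_4$&$1$&$1$&$(1,1,0,1,1,3,2,2,1,1)$
\end{tabular}
\end{center}
\end{prop}

\begin{prop}\label{prop:sigma}
The set $\Sigma_i$ is empty for $i\le2$. Moreover
\[ \Sigma_3=\{a_4\},\qquad \Sigma_4=\{a_4,a_5\},\qquad \Sigma_i=\{a_5\}\sqcup S_i\quad(5\le i\le8). \]
Here $a_4$ is the curve $w^2=u^5v^5$ and $S_i$ is a surface of D-curves. The surfaces $S_5,S_6,S_8$ have the Betti numbers of $\PP^2$, and $S_7$ has those of $\PP^1\times\PP^1$. Except at the triple conic in $S_8$, the stabiliser $G$ of a point of $\Sigma_i$ has $G^0=\CC^*$ and contains an element inverting $G^0$.
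\end{prop}

\subsection{General setting}
Let $C$ be a closed point of $\cY_i$, let $G=\Aut(C)$, and let $V$ be the space of first order deformations of $C$. By \cite{AHR20}, the map $\cY_i\to Y_i$ is \'etale locally $[V/G]\to V\git G$. Let $\chi$ be the character of $G$ defined by $\delta$.

\begin{lemma}
For $i\ne1,4$, the substacks $\cX_{i-1}$ and $\cX_i$ correspond in this chart to the semistable loci of $\chi$ and $-\chi$.
\end{lemma}
\begin{proof}
For $i=2,3$ this is \cite[Theorem 3.11]{AFSW}. For $i=7,8$ it is ordinary variation of GIT, since $\eta+th$ is ample for $0<t<1/2$ \cite[\S1]{CMJL14}.

Let $i=5,6$, and let $\cX$ be either substack, with parameter $\alpha$. It contains the smooth non-hyperelliptic curves and the general nodal curve, and its complement has codimension at least two. So sections $s$ of multiples of $K+\alpha\delta$ extend from $\cX$ to $\cY_i$. Work over an affine open subset of $Y_i$. The non-vanishing loci $\cX_s\subset(\cY_i)_s$ are both cohomologically affine. The inclusion is therefore affine, and its complement, being of pure codimension one, is empty. Thus $\cX$ is the relative semistable locus of $K+\alpha\delta$. The character of this class on $G^0$ is $(\alpha-\alpha_i)\chi$.
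\end{proof}

So $C\in Z_i$ exactly when $\chi|_{G^0}\neq0$. The fibre of $f_i^\pm$ over $C$, which we call the \emph{$\pm$ fibre}, is the quotient of the $\pm\chi$-semistable part of the null cone. If $G^0$ is a torus, this has the following concrete meaning.
\begin{itemize}
\item[$(*)$] The points of the $\pm$ fibre are the $G$-orbits of the vectors whose weights lie in an open half-space and span a cone with $\pm\chi$ in its relative interior. The dimension of the stabiliser is the codimension of this cone.
\end{itemize}
To pass from fibres to total spaces we use the Leray--Hirsch theorem for proper maps. In particular, if all fibres of a projective morphism $F\to Z$ have the Betti numbers of $\PP^{n-1}$, then the powers of an ample class give $e(F)=e(Z)[n]$.

Two kinds of quotient will recur.

\begin{lemma}\label{lem:quot}\leavevmode
\begin{enumerate}[(i)]
\item Let $(\CC^*)^2$ act on two $n$-dimensional spaces $V^\pm$ with weights $(a_j,\pm b_j)$, where $a_j,b_j>0$. Suppose the action on $V^+\oplus V^-$ extends to a finite extension $G$, which acts on characters through the group generated by $(a,b)\mapsto(a,-b)$. Then $((V^+\smallsetminus0)\times(V^-\smallsetminus0))/G$ has $e=\sigma_n$. Its cohomology is generated by $h$ and $c^2$, where $h,c$ are the two basic characters.
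\item Let $V=W_{10}$ and $r=1$, or $V=W_4\oplus W_6$ and $r=2$. Give the summands any positive weights. Then $e(\PP(V)\git\PGL_2)=[r]+q^r\sigma_4$, and the non-stable locus of the quotient is a finite quotient of $\PP^{r-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The quotient by the torus is a projective toric orbifold with cohomology
\[ \QQ[h,c]\big/\big(\textstyle\prod(a_jh+b_jc),\ \prod(a_jh-b_jc)\big). \]
Write the two relations as $R\pm cR'$ with $R,R'\in\QQ[h,c^2]$. The invariant ring is $\QQ[h,c^2]/(R,c^2R')$, a complete intersection with relations of degrees $n$ and $n+1$.

(ii) A vector is non-stable when it lies in the sum of the non-negative weight spaces for some Borel subgroup. The pairs consisting of a vector and such a subgroup form a vector bundle of rank $5+r$ over $\PP^1$. The subgroup is unique unless the vector is fixed by a torus. The vectors fixed by a torus have $e=1+q^2(q^r-1)$, and the pairs above them have $e=(q+1)(1+q(q^r-1))$. Hence the stable vectors have
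\[ e=q^{10+r}-(q+1)q^{5+r}+q^{r+1}=q^{r+1}(q^5-1)(q^4-1). \]
The connected group $\CC^*\times\PGL_2$ acts properly on them. Dividing by $(q-1)(q^3-q)$ gives $q^r\sigma_4$. The remaining closed orbits are represented in the zero weight space, which has dimension $r$, uniquely up to scaling and the Weyl group.
\end{proof}

\subsection{The walls in genus four}

\subsubsection{Elliptic tails}
Let $(g,n)=(4,0)$ or $(2,2)$. Distinct elliptic tails of a stable curve are then disjoint. Replacing each cusp by a nodal elliptic tail identifies the points of the pseudostable space $\Mb^{ps}_{g,n}$ with the stable curves that have no smooth elliptic tail. If $J$ is the set of smooth elliptic tails of a stable curve, the virtual representation $\sum_k(-1)^k\Lambda^k\QQ^J$ of the permutations of $J$ is zero unless $J=\emptyset$. Since $e(M_{1,1})=q$, we get the $\mathfrak S_n$-equivariant identity
\[ e(\Mb^{ps}_{g,n})=\sum_k(-q)^k\,e(\Mb_{g-k,n+k})^{\mathrm{sgn}}, \]
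where the sign part is taken for the last $k$ points. We use the following data from \cite{BT07,GL99,Get98}, in which $s_\mu$ are Schur functions:
\begin{gather*}
e(\Mb_4)=(1,4,13,32,50,50,32,13,4,1),\qquad e(\Mb_{3,1})=(1,5,16,29,29,16,5,1),\\
e(\Mb_{2,2})=(1,5,11,11,5,1)s_2+(0,1,3,3,1)s_{11},\\
e(\Mb_{1,3})=(1,3,3,1)s_3+(0,1,1)s_{21},\qquad e(\Mb_{0,4})=(1,1)s_4 .
\end{gather*}
This gives the stated $e(X_1)$. For the orbifold $N:=\Mb_{2,2}^{ps}/\mathfrak S_2$ it gives $e(N)=(1,4,7,7,4,1)$.

\subsubsection{Elliptic bridges}\label{sss:bridges}
The pseudostable elliptic bridges are the curves $w^2=x^4+b_2x^2+b_3x+b_4$ with $b\neq0$, marked at infinity. They form a stack $\cP$ with coarse space $P=\PP(2,3,4)$. In genus four the complement of a bridge is connected, since otherwise there would be an elliptic tail. So attaching an atom defines a surjection $N\to Z_2$.

The curves in $N$ that contain a bridge form two disjoint closed sets. The first, $N^{(2)}$, is a finite quotient of $\Mb_{0,4}\times P$: a bridge is attached at both ends to a rational curve carrying the markings. The second, $N^{(3)}=\Sym^2P$, consists of two bridges joined at a node. Let $N^{(1)}$ be the rest of $N$. The image $Z^{(r)}$ of $N^{(r)}$ is the set of closed curves with $r$ atoms. By Theorem \ref{thm:closed}(i), $N^{(1)}\to Z^{(1)}$ is bijective, so
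\[ e(Z^{(1)})=e(N)-[2][3]-\sigma_3=z. \]
The curve $Z^{(2)}$ is a finite quotient of $\Mb_{0,4}$, and the point $Z^{(3)}$ is a cycle of three atoms. In each case $G$ induces all permutations of the atoms. For $r=2$ this holds because the Klein four-group acts trivially on $\Mb_{0,4}$.

We have $G^0=(\CC^*)^r$, with basic characters $\ve_j$, and $\chi$ is a positive multiple of $\sum\ve_j$. The non-zero weights on $V$ are as follows \cite[\S3.3]{AFSW}. The $j$-th tacnode gives $2\ve_j,3\ve_j,4\ve_j$. A node joining the $j$-th atom to the core gives $-\ve_j$, and a node joining two atoms gives $-\ve_j-\ve_k$. By $(*)$, before dividing by $G/G^0$, the $+$ fibre is the product of $r$ copies of $P$, and for $r\le2$ the $-$ fibre is $(\PP^1)^r$.

Let $r=3$ and $\{j,k,l\}=\{1,2,3\}$. Let $s_l$ be the component of a vector along the $l$-th tacnode, and $n_l$ its component along the opposite node. In the null cone, $s_j,s_k,n_l$ are never all non-zero. If a $(-\chi)$-semistable vector has $n_l=0$, then $n_j,n_k,s_l\ne0$. So in the $-$ fibre at most one $s_l$ is non-zero. The fibre is thus the union over $l$ of
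\[ \{s_j=s_k=0,\ n_jn_k\ne0,\ (n_l,s_l)\ne0\}/G^0=\PP(2,2,3,4). \]
These three spaces meet in one point and are permuted transitively by $G$.

After dividing by $G/G^0$, the $-$ fibre over $Z^{(r)}$ therefore has the Betti numbers of $\PP^r$. All stabilisers are finite, so $X_2$ is an orbifold. On the $+$ side, the part over $Z^{(2)}$ is a finite quotient of $\Mb_{0,4}\times P\times P$ with $e=[2]\sigma_3$, and the fibre over $Z^{(3)}$ has $e=e(\Sym^3P)=\sigma_4$. This gives row $2$ of Proposition \ref{prop:e}.

\subsubsection{Genus two tails}\label{sss:tails}
A one-pointed genus two curve with neither an elliptic tail nor an elliptic bridge has no separating node and has ample dualising sheaf. It is therefore a double cover of $\PP^1$. Consequently the tails allowed in $\cX_3$ are the curves
\[ w^2=x^6+b_2x^4+\dots+b_6,\qquad b\ne0, \]
marked at one point at infinity. They are parametrised by $P':=\PP(2,3,4,5,6)$. Thus $F_4^+=\Sym^2P'$, which gives row $4$.

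Attaching an atom gives a bijection $P'\to Z_3$. The unique tail with an $A_4$ singularity goes to the union of two atoms. Each atom contributes the weights $4\ve_j,6\ve_j,8\ve_j,10\ve_j,-\ve_j$, while the nodes and $\chi$ are as in \S\ref{sss:bridges} \cite[\S3.3]{AFSW}.

With one atom, the fibres are finite quotients of $\PP(4,6,8,10)$ and $\PP^1$. With two atoms, the $+$ fibre is $\Sym^2\PP(4,6,8,10)$. By $(*)$, the $-$ fibre then involves only the coordinates $c_1,c_2,n$ of weights $-\ve_1,-\ve_2,-\ve_1-\ve_2$. It is the line with coordinates $(c_1c_2:n)$. This gives row $3$. Only the point $a_4:=(0:1)$ has infinite stabiliser. There the identity component is the antidiagonal $\CC^*$. It is inverted by exchanging the atoms, and it acts on the deformation space with weights $\pm1,\pm4,\pm6,\pm8,\pm10$.

\subsubsection{Curves on singular quadrics}\label{sss:cone}
Identify the quadric cone with $\PP(1,1,2)$, with coordinates $u,v,y$. A cubic section is then given by a form $f$ of weighted degree six.

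We first identify $Z_6,Z_7,Z_8$; compare \cite{CMJL14}. At a critical slope, $\eta+th$ has trivial character on $G^0$, so $\chi$ is a negative multiple of the character of $\eta$. The discriminant of the quadric is a section of $4\eta$, so it vanishes on $Z_i$. A point of $Z_i$ therefore lies on the cone, and we may assume it is fixed by a diagonal one-parameter subgroup acting non-trivially on $\eta$.

Represent $y^ku^av^b$ by the point $(k,a-b)$. The numerical criterion for the diagonal torus says that the convex hull of the monomials of $f$ contains $(\frac34+\frac1{2t},0)$. For $i=6,7,8$ this point is $(\frac53,0)$, $(2,0)$, $(3,0)$. Because of the one-parameter subgroup, the monomials lie on a non-horizontal line through it. For $i=6$ this forces $f=y^2u^2+yv^4$, up to coordinates. For $i=7$, either $f$ is $y^2$ times a non-degenerate quadratic form, or $y^2uv$ is an endpoint of the hull and $f$ degenerates to it. For $i=8$, $f$ degenerates to $y^3$. So each of these $Z_i$ is a single point.

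For a curve on the cone, $V$ is the sum of the degree six part of $\CC[u,v,y]/(f_u,f_v,f_y)$ and a line that smooths the cone. A monomial $m$ has the weight of $m/f$, and the line has the weight of $y^2/(uv)^2$. The deformations of $C_D$ add a quadratic form in $x_1,x_2$ to the quadric, and add $x_jx_1x_2$, $x_j^2x_1$, $x_j^2x_2$, $x_j^3$ for $j=0,3$ to the cubic. We obtain:
\begin{center}\small
\begin{tabular}{c|c|c|c|c}
$i$&$C$&$G^0$&weights on $V$&direction of $\chi$\\ \hline
5&$C_D$&$(\CC^*)^2$&$\ve_j,2\ve_j,2\ve_j,3\ve_j$; $-\ve_1-\ve_2$ three times&$\ve_1+\ve_2$\\
5&$y^2u^2+Byuv^3+Av^6$&$\CC^*$&$2,3,4,5,6$; $0$; $-1,-2,-3,-4$&$1$\\
6&$y^2u^2+yv^4$&$\CC^*$&$2,3,\dots,8$; $-2,-4,-6$&$1$\\
7&$y^2uv$&$(\CC^*)^2$&$(1,\pm2)$, $(2,m)$ for $|m|\le3$; $(-1,0),(-2,0)$&$(1,0)$\\
8&$y^3$&$\CC^*\times\PGL_2$&$W_4(2)\oplus W_6(3)\oplus W_0(-2)$&$1$
\end{tabular}
\end{center}
The last column follows from the fact that the discriminant of the quadric is a semi-invariant for a positive multiple of $-\chi$. We now read off the fibres, using $(*)$ in the first four cases.
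\begin{itemize}
\item Over $C_D$, the $+$ fibre is a quotient of $\PP(1,2,2,3)^2$ by a finite group exchanging the factors, so $e=\sigma_4$. The $-$ fibre is a finite quotient $S_5$ of $\PP^2$. It consists of D-curves with one-dimensional stabiliser.
\item Over $C_{A,B}$, the $\pm$ fibres are finite quotients of weighted projective spaces of dimensions $4$ and $3$. All stabilisers are finite.
\item Over $Z_6$ the same holds, with dimensions $6$ and $2$.
\item Over $Z_7$, the $-$ fibre is $\PP(1,2)$. It consists of D-curves with one-dimensional stabiliser. The $+$ fibre contains one such point, namely $y^2uv+u^3v^3$. Its complement is an orbifold line bundle over a quotient as in Lemma \ref{lem:quot}(i), with $n=4$ and reflection $u\leftrightarrow v$. So $e=1+q\sigma_4$.
\item Over $Z_8$, the $+$ fibre is $\PP(W_4(2)\oplus W_6(3))\git\PGL_2$, and Lemma \ref{lem:quot}(ii) applies. Its non-stable locus is a rational curve of D-curves.
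\end{itemize}
This gives rows $6$, $7$ and $8$.

\subsubsection{The ribbon}
Here $G$ is a finite quotient of $\CC^*\times\SL_2$, where $\CC^*$ scales $w$. The sheaf of local deformations is $\cO_{\PP^1}(10)$. The tangent sheaf has graded pieces $\cO(2),\cO,\cO(-3)$, locally generated by $\partial_x,w\partial_w,w\partial_x$. Hence
\[ V=H^0(\cO(10))\oplus H^1(\cO(-3))=W_{10}(2)\oplus W_1(-1). \]
Smooth hyperelliptic curves lie in $\cX_4$ and not in $\cX_5$, so $\chi>0$.

Let $(f,\ell)\in V$. A vector with $f=0$ is unstable on both sides. A vector with $\ell=0$ is in the null cone and is unstable for $-\chi$. It is $\chi$-semistable exactly when $f$ is $\SL_2$-semistable.

Suppose now that $f,\ell\ne0$. Consider a rational one-parameter subgroup with central weight $a$ and weights $1,-1$ on a basis $u,v$ of $W_1$. Let $m_u$ be the multiplicity of $u$ in $f$. The limit of $(f,\ell)$ exists if and only if
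\[ 5-m_u\le a\le1\quad\text{when }\ell\in\CC u,\qquad\qquad 5-m_u\le a\le-1\quad\text{when }\ell\notin\CC u . \]
The limit is zero if and only if the inequalities are strict. Semistability for $\pm\chi$ means that $\pm a\ge0$ whenever the limit exists.

A $\chi$-semistable null vector therefore has $m_\ell=5$, and taking $a=0$ degenerates it to $(u^5v^5,0)$. So the $+$ fibre is $\PP(W_{10})\git\PGL_2$, with $e=1+q\sigma_4$. The $(-\chi)$-semistable null vectors are the translates of $(u^7g,v)$, with $g$ a non-zero cubic. So the $-$ fibre is $\PP(1,2,3,4)$, with finite stabilisers. Together with \S\ref{sss:cone}, this gives row $5$.

\begin{proof}[Proof of Propositions \ref{prop:e} and \ref{prop:sigma}]
The last column of Proposition \ref{prop:e} follows from \eqref{eq:cut}.

For Proposition \ref{prop:sigma}, start from $\Sigma_1=\emptyset$ and follow the stabilisers through the fibres above. The points $a_4$ and $a_5$ appear at the third and fourth walls; for the stabiliser of $a_5$ see \cite[\S4.2]{For}. The fifth wall removes the point $w^2=u^5v^5$, which must be $a_4$, and adds $S_5$. The sixth wall changes nothing. The seventh replaces a point of $S_6$ by a rational curve. The three weights on the first axis in the table show that $S_7$ is two-dimensional along this curve. Locally $S_7$ is a finite quotient of the $G^0$-fixed subspace of a deformation space. It is thus a projective orbifold with $e=(1,2,1)$. Finally, $S_8$ is obtained from $S_7$ by contracting a curve homeomorphic to $\PP^1$. Since $H^2(S_7)$ surjects onto $H^2$ of that curve, $S_8$ has the Betti numbers of $\PP^2$.
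\end{proof}

\section{Intersection cohomology and Kirwan blow-ups}\label{sec:IH}

In this section we prove Theorem \ref{thm:IH}, first for the spaces $X_i$ and then for the spaces $Y_i$.

\subsection{The intersection complex}
Let $\pi:\cX_i\to X_i$ be the moduli map and $\Sigma_i^0$ the set of isolated points of $\Sigma_i$. Let $\mathbb E$ be the Hodge bundle, $\lambda_k=c_k(\mathbb E)$ and $\theta=\mathrm{ch}_2(\mathbb E)$.

At a point of $\Sigma_i$ with $G^0=\CC^*$, the deformation space $V=V^+\oplus V^0\oplus V^-$ has dimension $10$. The inverting element shows that $\dim V^+=\dim V^-=:n$ and $H^*(BG)=\QQ[c^2]$, with $\deg c=2$. Thus $n=5$ at isolated points and $n=4$ along $S_i$. By \S\ref{sss:tails}, \cite[Lemma 5.3]{For} and the equations of the curves, the weights are:
\begin{equation}\label{eq:weights}
\begin{array}{c|c|c}
&\text{on }H^0(\omega_C)&\text{on }V\\ \hline
a_4&\pm1,\pm3&\pm1,\pm4,\pm6,\pm8,\pm10\\
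a_5&\pm1,\pm2&\pm2,\pm3,\pm4,\pm5,\pm6
\end{array}
\end{equation}
For a D-curve the weights on $H^0(\omega_C)$ are $\pm1,0,0$. In every case $\theta$ restricts to a generator of $H^*(BG)$.

\begin{prop}\label{prop:IC}
The non-zero cohomology sheaves of $IC_{X_i}$ are
\[ \cH^0=\QQ,\qquad \cH^4=\QQ_{\Sigma_i}\cdot\theta,\qquad \cH^8=\QQ_{\Sigma_i^0}\cdot\theta^2 . \]
Consequently
\begin{equation}\label{eq:IP}
IP(X_i)=e(X_i)+q^2e(\Sigma_i)+q^4\,|\Sigma_i^0| .
\end{equation}
\end{prop}
\begin{proof}
Let $j$ be the inclusion of the orbifold $X_i\smallsetminus\Sigma_i$. Near a point with $G^0=\CC^*$, the space $X_i$ is a finite quotient of the product of $V^0$ and a cone of dimension $2n-1$. Hence $IC=\tau_{\le2n-2}Rj_*\QQ$ there. The preimage of $\Sigma_i$ in $V$ has codimension $n$, so $R\pi_*\QQ\to Rj_*\QQ$ is an isomorphism in degrees at most $2n-2$. Therefore, near this point,
\begin{equation}\label{eq:trunc}
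IC=\tau_{\le 2n-2}R\pi_*\QQ .
\end{equation}
The stalk of $R\pi_*\QQ$ is $H^*_G(V)=\QQ[\theta]$. This proves the claim away from the triple conic.

Near the triple conic, $M\cong Y_8$ is a quasi-homogeneous cone over $F_8^+$, by \S\ref{sss:cone}. The stalk at the vertex is the primitive part of $IH^*(F_8^+)$. The argument just given applies to $F_8^+$, with $n=4$ along its non-stable curve. It yields
\[ IP(F_8^+)=e(F_8^+)+q^2[2]=(1,1,2,2,2,2,2,1,1), \]
as in \cite[Lemma 6.1]{For}. The primitive part is $1+q^2$. The class $\theta\in H^4(M\smallsetminus\Sigma_8)=IH^4(M)$ gives a section of $\cH^4$. It is non-zero at the nearby points of $S_8$, so it also generates the stalk at the vertex.
\end{proof}

\subsection{The critical values}

\begin{prop}\label{prop:small}
For every $i$ we have $R(f_i^-)_*IC_{X_i}=IC_{Y_i}$. In particular $IH^*(Y_i)\cong IH^*(X_i)$.
\end{prop}
\begin{proof}
The direct image is self-dual up to shift and equals $IC_{Y_i}$ outside $Z_i$. So it suffices to show, on each stratum of $Z_i$, that its stalks vanish in degrees at least the codimension of the stratum. The stalk is $H^*(F,IC_{X_i})$, where $F$ is the $-$ fibre. Section \ref{sec:walls} and Proposition \ref{prop:IC} bound its top degree as follows.
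\begin{center}
\begin{tabular}{c|cccccccccc}
stratum&$Z^{(1)}$&$Z^{(2)}$&$Z^{(3)}$&$Z_3$, one atom&$Z_3$, two atoms&$\Gamma$&$C_D$&$Z_6$&$Z_7$\\ \hline
$\dim F$&1&2&3&1&1&3&2&2&1\\
$F\cap\Sigma_i$&$\emptyset$&$\emptyset$&$\emptyset$&$\emptyset$&$a_4$&$\emptyset$&$F$&$\emptyset$&$F$\\
top degree&2&4&6&2&8&6&8&4&6\\
codimension&4&8&9&5&9&8&9&9&9
\end{tabular}
\end{center}
The remaining maps $f_i^-$ are isomorphisms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:IH}]
The left half of the table follows from \eqref{eq:IP} and Propositions \ref{prop:e}, \ref{prop:sigma} and \ref{prop:small}.

The Kirwan blow-up $\widetilde X_i$ is a projective orbifold; see \cite{Kir85}, and \cite{ER21} for stacks. For $i\le7$ it is obtained in one step, and its fibre over a point of $\Sigma_i$ is $\PP(V^+\oplus V^-)\git G$. By Lemma \ref{lem:quot}(i), this fibre has $e=\sigma_n$, and its cohomology is generated by the exceptional class and $\theta$. Leray--Hirsch gives
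\[ e(\widetilde X_i)=e(X_i)+|\Sigma_i^0|(\sigma_5-1)+e(S_i)(\sigma_4-1), \]
where $S_i=\emptyset$ for $i\le4$.

For $i=8$ one first blows up the triple conic. The exceptional divisor is the quotient of $\PP(W_4\oplus W_6)\git\PGL_2$ by the sign change on $W_6$. This sign change belongs to a connected group of automorphisms, so it acts trivially on cohomology. By Lemma \ref{lem:quot}(ii), the resulting space and its surface of D-curves have the same polynomials as $X_7$ and $S_7$. Hence $e(\widetilde X_8)=e(\widetilde X_7)$. This gives the right half of the table.
\end{proof}

\section{Ordinary cohomology}\label{sec:H}

In this section we prove Theorem \ref{thm:H}. The polynomials $e(X_i)$ and $e(Y_i)$ are known. It therefore suffices to show that the even cohomology is pure and to compute the odd cohomology.

\subsection{The chambers}

\begin{prop}\label{prop:HX}
The even cohomology of $X_i$ injects into $IH^*(X_i)$. The odd cohomology vanishes for $i\le4$. For $5\le i\le8$ it consists of $H^5(X_i)=\QQ(-2)$.
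\end{prop}
\begin{proof}
Let $\mathcal C$ be the cone of $\QQ\to IC_{X_i}$. By Propositions \ref{prop:sigma} and \ref{prop:IC}, its hypercohomology is $H^0(\Sigma_i)\theta$ in degree $4$ and $H^2(S_i)\theta$ in degree $6$. In degree $8$ it is an extension of $H^0(\Sigma_i^0)\theta^2$ by $H^4(S_i)\theta$, and in other degrees it is zero. We get exact sequences
\[ 0\to H^{2k}(X_i)\to IH^{2k}(X_i)\xrightarrow{\ \rho_{2k}\ }H^{2k}(\mathcal C)\to H^{2k+1}(X_i)\to0 . \]
Removing finitely many points does not change $IH^k$ for $k\le8$. So by \eqref{eq:trunc}, a class in $H^4(\cX_i)$ defines a class in $IH^4(X_i)$. Likewise, a class in $H^8(\cX_i)$ defines a class in $IH^8(X_i)$ if it vanishes on $BG$ for every D-curve. In both cases the germ at a point with $G^0=\CC^*$ is the restriction to $BG$.

For $i=3$, the classes $\theta$ and $\theta^2$ show that $\rho$ is onto. Let $i=4$. By \eqref{eq:weights}, the germs of $\theta$ at $(a_4,a_5)$ are $(10c^2,5c^2)$. The germs of $\mathrm{ch}_2$ of the tangent complex are $(217c^2,90c^2)$. These pairs are independent, so $\rho_4$ is onto. Taking products, so is $\rho_8$.

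Let $i\ge5$. The map $H^*(X_i)\to H^*(S_i)$ is onto: use an ample class and, for $i=7$, also an ample class of $Y_7$. Multiplying by $\theta$, we see that the image of $\rho$ contains $H^2(S_i)\theta$ and $H^4(S_i)\theta$. The class $\lambda_4$ vanishes at D-curves and not at $a_5$. So $\rho_6$ and $\rho_8$ are onto.

The group $IH^4(X_i)=H^4(X_i\smallsetminus\Sigma_i)$ is pure, and it is the cohomology of an open substack of $[\PP E/\PGL_4]$. It is therefore spanned by the restrictions of $\eta^2,\eta h,h^2$ and a generator of $H^4(B\PGL_4)$. The first three have zero germs, because $H^2(BG)=0$. Since $\rho_4(\theta)\neq0$, the map $\rho_4$ has rank one. Its target has dimension two.
\end{proof}

\subsection{The critical values below $7/10$}
Let $L$ be an ample class on $Y_i$ and $\xi$ an ample class on $X_i$. We use the exact sequence
\begin{equation}\label{eq:MV}
\cdots\to H^k(Y_i)\to H^k(X_i)\oplus H^k(Z_i)\to H^k(F_i^-)\to H^{k+1}(Y_i)\to\cdots .
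\end{equation}

\begin{prop}\label{prop:HY}
For $i=3,5,6,7$, the even cohomology of $Y_i$ is pure. For $i=3,6,7$, the odd cohomology of $Y_i$ equals that of $X_i$. The odd cohomology of $Y_5$ consists of $H^3=\QQ(-1)$ and $H^5=\QQ(-2)^2$.
\end{prop}
\begin{proof}
By Section \ref{sec:walls} and Leray--Hirsch, $Z_i$ and $F_i^-$ have pure cohomology concentrated in even degrees. With \eqref{eq:MV} this gives the first claim. For $i=3,6,7$, the ring $H^*(F_i^-)$ is generated by $L$ and $\xi$, which gives the second.

Let $i=5$. A basis of $H^*(F_5^-)/H^*(Z_5)$ consists of $\xi,\xi^2$ on $S_5$, together with $\xi^aL^b$ over $\Gamma$ for $1\le a\le3$ and $0\le b\le1$. The dimensions in degrees $2,4,6,8$ are $2,3,2,1$. In degrees $6$ and $8$ all these classes come from $X_5$. By Proposition \ref{prop:HX}, $H^2(X_5)$ and $H^4(X_5)$ have dimensions $2$ and $3$. The non-zero classes $L$ and $L^2$ map to zero, while $\xi,\xi^2,\xi L$ have independent images. So the cokernel has dimension one in each of the degrees $2$ and $4$. Now apply \eqref{eq:MV} and $H^5(X_5)=\QQ(-2)$.
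\end{proof}

\subsection{The critical value $7/10$}
Write $Z=Z_2$. Let $B=F_2^+$ be the locus of elliptic bridges and $T=F_2^-$ the locus of tacnodal curves. By Proposition \ref{prop:e},
\[ e(T)=(1,3,7,10,8,4,1). \]
We shall prove:

\begin{prop}\label{prop:710}
The map $H^*(X_2)\to H^*(T)$ is onto. The cohomology of $Y_2$ is pure and vanishes in odd degrees.
\end{prop}

\begin{lemma}\label{lem:Z}
The cohomology of $Z$ is pure and vanishes in odd degrees.
\end{lemma}
\begin{proof}
Apply the analogue of \eqref{eq:MV} to $N\to Z$. It suffices to show that $H^k(N)$ surjects onto $H^k(N^{(2)})\oplus H^k(N^{(3)})$ for $k>0$. The ring $H^*(N^{(2)})=H^*(\PP^1\times\PP^2)$ is generated by $L$ and an ample class of $N$. The ring $H^*(N^{(3)})=H^*(\Sym^2P)$ is generated by the sum and the product of the two hyperplane classes. These are the restrictions of multiples of $[N^{(3)}]$ and $\psi_1\psi_2$. Both classes vanish on $N^{(2)}$: the first by disjointness, the second because the $\psi_j$ come from $\Mb_{0,4}$ there.
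\end{proof}

\begin{lemma}\label{lem:inj}
The map $H^k(X_2)\to H^k(T)$ is injective for $k\le4$.
\end{lemma}
\begin{proof}
Put $U=X_2\smallsetminus T=X_1\smallsetminus B$. Since $X_1$ and $X_2$ are projective orbifolds, the kernels of $H^k(X_2)\to H^k(T)$ and $H^k(X_1)\to H^k(B)$ are both isomorphic to $\mathrm{Gr}^W_kH^k_c(U)$. We work with the second map. We know that $b_2(X_1)=3$ and $b_4(X_1)=8$. It is enough to show that the eight classes
\[ \lambda_1^2,\quad\lambda_1\kappa_1,\quad\kappa_1^2,\quad\lambda_2,\quad\kappa_2,\quad[B],\qquad\lambda_1\delta_2,\quad\delta_2^2 \]
are independent on $B$, because then so are $\lambda_1,\kappa_1,\delta_2$.

Let $\cN$ be the stack of double covers $K=\{w^2=f(u,v)\}$ of a line, with $f$ an arbitrary sextic, together with two distinct points $p_1,p_2\in K$. It is smooth. Indeed, if the points have different images in $\PP^1$, they impose independent linear conditions on $f$; otherwise they are smooth points of $K$. Let $\cN^\circ$ be the open substack where $K$ has at worst nodes and cusps and neither point is a cusp. Its complement has codimension three.

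Inserting a line at each marked node and attaching a bridge gives a map $\cN^\circ\times\cP\to\cX_1$ with image over $Z^{(1)}$. Let $\lambda,\mu$ be the Chern classes of the Hodge bundle of $K$, and put $\psi=\psi_1+\psi_2$, $p=\psi_1\psi_2$. These classes extend to $\cN$. On $\cP$ the dualising sheaf is pulled back from the base, so the Hodge class and both cotangent classes equal one generator $c$. On $K$ the dualising sheaf is the pullback of $\cO(1)$ under a double cover of the projectivised Hodge bundle. Hence the classes pull back as follows:
\begin{gather*}
\lambda_1=\lambda+c,\qquad \lambda_2=\mu+c\lambda,\qquad \kappa_1=2\lambda+\psi+2c,\qquad\delta_2=0,\\
\kappa_2=2(\lambda^2-\mu)+\psi^2-2p+2c^2,\qquad [B]=(c+\psi_1)(c+\psi_2).
\end{gather*}
The last formula is the Euler class of the normal bundle of $B$. The first six classes thus span the same space as
\[ (\lambda+c)^2,\quad(\lambda+c)\psi,\quad\psi^2,\quad c^2+c\psi+p,\qquad \mu-p,\quad(\lambda-\psi)(\lambda-\psi+3c). \]

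By the codimension bound, a linear relation among these on $\cN^\circ\times\cP$ also holds on $\cN\times\cP$. We restrict it to the classifying spaces of two tori of automorphisms.
\begin{itemize}
\item Take $f=0$. Then $\psi_1,\psi_2$ are independent variables, $\lambda=\psi$ and $\mu=p$. The first four classes are independent and the last two vanish.
\item Take $f=u^6$, marked at the two points over $v=0$. With $x=u/v$, the forms $x\,dx/w$ and $dx/w$ have weights $a$ and $2a$, and $\psi_1=\psi_2=a$. The last two classes become $a^2$ and $a(a+3c)$, which are independent.
\end{itemize}
So a relation among the eight classes can involve only $\lambda_1\delta_2$ and $\delta_2^2$.

Finally, attach a genus two tail and a bridge to a three-pointed line, and replace elliptic tails by cusps. On this family over $\overline{\mathcal M}_{2,1}\times\cP$ we have $\delta_2=-\psi_1$, and $\lambda_1$ is $c$ plus a class from the first factor. Since $\psi_1^2\neq0$ on $\overline{\mathcal M}_{2,1}$, the two remaining classes are independent.
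\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:710}]
Let $\wT$ be the moduli space of pairs $(C,x)$ with $C\in\cX_2$ and $x$ a tacnode of $C$. Preserving a tacnode is a smooth condition of codimension three, and no worse singularities occur. So $\wT$ is a projective orbifold of dimension six, finite over $T$. Let $g:\wT\to Z$ be the projection, let $c=c_1(\omega_C|_x)$, and let $A^k$ be the image of $H^k(X_2)$ in $H^k(\wT)$. The separating nodes of a closed curve lie on its core, where $G^0$ acts trivially. Hence $\delta_2$ descends to $Y_2$.

\emph{Step 1: $H^*(\wT)=H^*(T)\oplus\QQ c\oplus\QQ\,\delta_2c$.}
Compare the fibres of $\wT$ and $T$ over $Z$, using \S\ref{sss:bridges}. Over $Z^{(1)}$ they coincide. Over $Z^{(3)}$, the fibre of $g$ is the union of the two copies of $\PP(2,2,3,4)$ on which $s_1=0$, modulo a finite group exchanging them. So both fibres have the cohomology of $\PP^3$, generated by $\xi$. Over $Z^{(2)}$, the fibre of $g$ has the cohomology of $\PP^1\times\PP^1$. The cohomology of the fibre of $T$ is the symmetric part, and $c$ restricts to a non-zero class from one factor.

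Thus the cone of $R(f_2^-)_*\QQ_T\to Rg_*\QQ$ is $\QQ_{Z^{(2)}}[-2]$, trivialised by $c$. The curve $Z^{(2)}$ meets $\Delta_2$ without being contained in it. So $c$ and $\delta_2c$ map to a basis of the cohomology of the cone, and the claim follows.

In particular $H^*(T)$ is pure, and its Betti numbers are given by $e(T)$. They agree with those of $X_2$ up to degree four. By Lemma \ref{lem:inj}, $A^k=H^k(T)$ for $k\le4$, and so
\begin{equation}\label{eq:H4}
H^4(\wT)=A^4\oplus\QQ\,\delta_2c .
\end{equation}

\emph{Step 2: $H^6(\wT)=L\,H^4(\wT)+\xi\,H^4(\wT)$.}
The open set $Z^{(1)}$ is an orbifold. The Decomposition Theorem \cite{BBD82} therefore gives
\[ Rg_*\QQ=IC_Z\oplus IC_Z[-2]\oplus\mathcal R, \]
with $\mathcal R$ supported on $Z^{(2)}\cup Z^{(3)}$ and $\mathcal R[6]$ self-dual. A summand supported on a curve would give a stalk in degree at least $5$. A summand supported at a point would give a stalk in degree at least $6$. By the fibre dimensions, $\mathcal R$ is supported at $Z^{(3)}$, in degree $6$. Taking stalks there gives $[4]=(1+q)s(q)+q^3\dim\mathcal R$ for some polynomial $s$. Setting $q=-1$ shows that $\mathcal R=0$.

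The relative hard Lefschetz theorem now gives $H^6(\wT)=IH^6(Z)\oplus\xi\,IH^4(Z)$. Since $\dim Z=5$, hard Lefschetz gives $IH^6(Z)=L\,IH^4(Z)$.

\emph{Step 3: $\delta_2^2c\in A^6$.}
A curve in $\cX_2$ has at most one separating node. So $\Delta_2=[\cQ\times\cQ/\mathfrak S_2]$ is smooth, where $\cQ$ is the stack of allowed genus two tails. The stack of pairs $(C,x)$ meets it transversally, in $\cQ\times\Lambda$, where $\Lambda$ parametrises tails with a marked tacnode. Every such tail degenerates to an atom attached to a three-pointed line. Hence, for a fixed general other tail, $\Lambda$ is a fibre of $g$ over $Z^{(1)}$. In particular it is an irreducible curve on which $\delta_2$ has degree zero.

Let $\psi$ be the cotangent class of $\cQ$. As $\delta_2=-\psi\otimes1-1\otimes\psi$ on $\Delta_2$, we have $\psi|_\Lambda=0$. Choose a multiple $a$ of an ample class on $\cQ$ with $a|_\Lambda=c$. The class $\psi\otimes a+a\otimes\psi\in H^4(\Delta_2)$ restricts to $\psi\otimes c=-\delta_2c$ on $\cQ\times\Lambda$. Its push-forward to $X_2$ therefore restricts to $-\delta_2^2c$ on $\wT$.

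\emph{Conclusion.} By Step 2, \eqref{eq:H4} and Step 3,
\[ H^6(\wT)\subset A^6+\delta_2H^4(\wT)\subset A^6+\QQ\,\delta_2^2c=A^6 . \]
Hard Lefschetz on $\wT$ then gives $A^k=H^k(\wT)$ for all $k\ge6$. With Step 1, this shows that $H^*(X_2)\to H^*(T)$ is onto. By \eqref{eq:MV}, $H^*(Y_2)$ injects into $H^*(X_2)\oplus H^*(Z)$, and Lemma \ref{lem:Z} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H}]
Propositions \ref{prop:HX}, \ref{prop:HY} and \ref{prop:710} give the odd cohomology and the purity of the even cohomology. Hence $\sum b_{2k}q^k$ equals $e$ for $\alpha>5/9$, equals $e+q+2q^2$ for $\alpha=5/9$, and equals $e+q^2$ for $\alpha<5/9$. The values of $e$ are given by Proposition \ref{prop:e} and \eqref{eq:cut}.
\end{proof}

\subsection{The cohomology ring of $M$}

\begin{proof}[Proof of Corollary \ref{cor:ring}]
Let $h$ be an ample class. By Theorem \ref{thm:IH} and hard Lefschetz, $IH^*(M)$ is a sum of three cyclic $\QQ[h]$-modules. They are generated by $1$ and by primitive classes $p_4,p_8$ of degrees $4$ and $8$, with annihilators $h^{10},h^6,h^2$. The even cohomology is a submodule, by Proposition \ref{prop:HX}. By Theorem \ref{thm:H} it is spanned by $1,h,\dots,h^4$ and $IH^{\ge10}(M)$. So it is generated over $\QQ[h]$ by $1$, $x=h^3p_4$ and $y=hp_8$, with relations $h^{10}=h^3x=hy=0$.

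Let $\tau$ span $H^5(M)$. The products of $\tau$ with $h,x,y$ vanish because there is no other odd cohomology, and $\tau^2=0$ by graded commutativity. The products $x^2,xy,y^2$ have degree $20$ and so vanish too.
\end{proof}

\begin{thebibliography}{CMJL14}

\bibitem[ADLW]{ADLW} K.~Ascher, K.~DeVleming, Y.~Liu and X.~Wang. Hassett--Keel program in genus four. arXiv:2504.20312.

\bibitem[AFSW]{AFSW} J.~Alper, M.~Fedorchuk, D.~I.~Smyth and F.~van der Wyck. Log minimal model program for the moduli space of stable curves: the second flip. arXiv:1308.1148. Published in three parts as \emph{Second flip in the Hassett--Keel program}, Compos. Math. and Int. Math. Res. Not., 2017.

\bibitem[AHR20]{AHR20} J.~Alper, J.~Hall and D.~Rydh. A Luna \'etale slice theorem for algebraic stacks. \emph{Ann. of Math. (2)}, 191:675--738, 2020.

\bibitem[AL]{AL} K.~Ascher and D.~Lee. Chow and cohomology rings of moduli stacks of plane quartics. arXiv:2605.20045.

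\bibitem[BBD82]{BBD82} A.~Beilinson, J.~Bernstein and P.~Deligne. Faisceaux pervers. \emph{Ast\'erisque}, 100:5--171, 1982.

\bibitem[BT07]{BT07} J.~Bergstr\"om and O.~Tommasi. The rational cohomology of $\Mb_4$. \emph{Math. Ann.}, 338:207--239, 2007.

\bibitem[CMJL12]{CMJL12} S.~Casalaina-Martin, D.~Jensen and R.~Laza. The geometry of the ball quotient model of the moduli space of genus four curves. \emph{Contemp. Math.}, 564:107--136, 2012.

\bibitem[CMJL14]{CMJL14} S.~Casalaina-Martin, D.~Jensen and R.~Laza. Log canonical models and variation of GIT for genus 4 canonical curves. \emph{J. Algebraic Geom.}, 23:727--764, 2014.

\bibitem[ER21]{ER21} D.~Edidin and D.~Rydh. Canonical reduction of stabilizers for Artin stacks with good moduli spaces. \emph{Duke Math. J.}, 170:827--880, 2021.

\bibitem[Fed12]{Fed12} M.~Fedorchuk. The final log canonical model of the moduli space of stable curves of genus 4. \emph{Int. Math. Res. Not.}, (24):5650--5672, 2012.

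\bibitem[For]{For} M.~Fortuna. Cohomology of the moduli space of non-hyperelliptic genus four curves. arXiv:1812.03817.

\bibitem[Get98]{Get98} E.~Getzler. Topological recursion relations in genus 2. In \emph{Integrable systems and algebraic geometry (Kobe/Kyoto, 1997)}, pages 73--106. World Scientific, 1998. For genus one: The semi-classical approximation for modular operads. \emph{Comm. Math. Phys.}, 194:481--492, 1998.

\bibitem[GL99]{GL99} E.~Getzler and E.~Looijenga. The Hodge polynomial of $\Mb_{3,1}$. arXiv:math/9910174.

\bibitem[HH09]{HH09} B.~Hassett and D.~Hyeon. Log canonical models for the moduli space of curves: the first divisorial contraction. \emph{Trans. Amer. Math. Soc.}, 361:4471--4489, 2009.

\bibitem[HH13]{HH13} B.~Hassett and D.~Hyeon. Log minimal model program for the moduli space of stable curves: the first flip. \emph{Ann. of Math. (2)}, 177:911--968, 2013.

\bibitem[HL14]{HL14} D.~Hyeon and Y.~Lee. A birational contraction of genus 2 tails in the moduli space of genus 4 curves I. \emph{Int. Math. Res. Not.}, (13):3735--3757, 2014.

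\bibitem[Kie04]{Kie04} Y.-H.~Kiem. Intersection cohomology of quotients of nonsingular varieties. \emph{Invent. Math.}, 155:163--202, 2004.

\bibitem[Kir85]{Kir85} F.~Kirwan. Partial desingularisations of quotients of nonsingular varieties and their Betti numbers. \emph{Ann. of Math. (2)}, 122:41--85, 1985.

\bibitem[Kir86]{Kir86} F.~Kirwan. Rational intersection cohomology of quotient varieties. \emph{Invent. Math.}, 86:471--505, 1986.

\bibitem[Sai90]{Sai90} M.~Saito. Mixed Hodge modules. \emph{Publ. Res. Inst. Math. Sci.}, 26:221--333, 1990.

\bibitem[Tha94]{Tha94} M.~Thaddeus. Stable pairs, linear systems and the Verlinde formula. \emph{Invent. Math.}, 117:317--353, 1994.

\end{thebibliography}
\end{document}
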